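\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{{\overline{\F}}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Ebar}{{\overline{E}}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ns}{{\operatorname{ns}}}
\newcommand{\unr}{{\operatorname{unr}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dic}{Dic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
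\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The generalized Fermat equation with exponents 2, 3, 11]
      {The generalized Fermat equation with exponents 2, 3, 11:
       a short reduction to five curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D41; Secondary 11F80, 11G05, 11G07, 11G18}

\begin{abstract}
  Freitas, Naskr\k{e}cki and Stoll solved the equation $x^2 + y^3 = z^{11}$ in
  coprime integers, assuming GRH. They first reduce $x^2 + y^3 = z^p$, for every
  prime $p \ge 11$, to a list of twists of~$X(p)$. For $p = 11$ they then treat
  three twists attached to curves with complex multiplication, and finally
  five further twists.

  We give short proofs of the first two steps, which can be checked by hand
  from standard tables. In the first step we also repair the elimination of
  four newforms of level~$864$. In the second, two congruences for an elliptic
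  divisibility sequence replace Elliptic Curve Chabauty.

  We do not simplify the third step, so this is only a partial new proof
  of their theorem.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the Generalized Fermat Equation
\begin{equation} \label{E:GFE}
  x^2 + y^3 = z^p \,,
\end{equation}
where $p$ is a prime. A solution $(a,b,c) \in \Z^3$ is called \emph{primitive}
when $\gcd(a,b,c) = 1$ and \emph{non-trivial} when $abc \neq 0$. For each
$p \ge 7$ the primitive solutions are finite in number~\cite{DG}. Poonen,
Schaefer and Stoll~\cite{PSS} found all of them for $p = 7$, and the
survey~\cite{RG} describes what is known for other exponents. The main theorem
of Freitas, Naskr\k{e}cki and Stoll deals with the next prime.

\begin{theorem}[{\cite[Theorem~7.1]{FNS}}] \label{T:FNS}
  Under the Generalized Riemann Hypothesis, every non-trivial primitive
  solution of $x^2 + y^3 = z^{11}$ equals $(\pm 3, -2, 1)$.
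\end{theorem}

Theirs is the only proof we know of. It consists of three steps, each of which
uses a computer.
\begin{enumerate}[1.]
  \item A solution yields a rational point on one of eight twists of~$X(11)$.
  \item The three twists attached to CM curves account only for trivial solutions.
  \item The other five twists account only for $(\pm 3,-2,1)$.
\end{enumerate}
We give simpler proofs of Steps 1 and~2. \emph{We have not found a simpler
proof of Step~3, and so we fall short of a complete new proof of
Theorem~\ref{T:FNS}.} Step~3 is the hardest, and it is the one that needs~GRH.
The two theorems below are unconditional, and their proofs use no result
of~\cite{FNS}.

\subsection*{The modular method} \strut

Following~\cite{PSS}, attach to a solution with $c \neq 0$ the Frey curve
\begin{equation} \label{E:Frey}
  E_{(a,b,c)} \colon y^2 = x^3 + 3bx - 2a, \qquad
  j = \frac{12^3 b^3}{c^p} = 12^3 - \frac{12^3 a^2}{c^p} \,,
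\end{equation}
which has $c_4 = -12^2 b$ and $\Delta = -12^3 c^p$.
An isomorphism $E[p] \to W[p]$ between the $p$-torsion of two elliptic curves
raises the Weil pairing to some power $\kappa \in \F_p^\times$. We call the
Legendre symbol~$(\kappa/p)$ its \emph{sign}; thus $+$ means symplectic and
$-$~means anti-symplectic. After scaling, an isomorphism of $G_\Q$-modules of
sign~$\eps$ defines a rational point on the twist~$X_W^\eps(p)$ of~$X(p)$.
We say that $(a,b,c)$ \emph{belongs to}~$X_W^\eps(p)$ if there is such an
isomorphism for a quadratic twist $E = E^{(d)}_{(a,b,c)}$ with
$d \in \{\pm 1, \pm 2, \pm 3, \pm 6\}$.

\begin{theorem} \label{T:list}
  Let $p \ge 11$ be prime. Every non-trivial primitive solution
  of~\eqref{E:GFE} belongs to a curve~$X_W^\eps(p)$, where $W$ heads a column of
  the following table and $\eps$ appears in that column in the row of~$p$.
  \[ \renewcommand{\arraystretch}{1.15}
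     \begin{array}{|r||c|c|c|c|c|} \hline
       p \bmod 24 & 27a1 & 54a1 & 96a1 & 288a1 & 864a1,\ 864b1,\ 864c1 \\\hline
        1 & + & + & + & +   & +   \\
        5 & + & - & + & \pm & \pm \\
        7 & + & - & + & +   & +   \\
       11 & + & + & + & \pm & +   \\
       13 & + &   & - & \pm & +   \\
       17 & + & + &   & +   & +   \\
       19 & + & + & - & \pm & \pm \\
       23 & + &   &   & +   & +   \\\hline
     \end{array}
  \]
\end{theorem}

This is \cite[Theorem~5.1]{FNS} in full; there some of the twists with
sign~$-$ are named after the isogenous curves $54a2$, $96a2$ and~$288a2$.
(The complementary fact that these twists have $2$-adic and $3$-adic points
plays no part in Theorem~\ref{T:FNS}, and we do not reprove it; see
\cite[\S5]{FNS} and~\cite{FM}.)

We keep the strategy of \cite{PSS} and~\cite{FNS}, including the symplectic
argument of Halberstadt and Kraus~\cite{HK}, and make three changes.
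First, irreducibility of the $p$-torsion is read off from inertia at $2$ and~$3$,
in the manner of~\cite{Ser}. This removes the descent and Chabauty computations
on twists of~$X_1(13)$ in~\cite[\S8.1]{FNS}. Second, one endomorphism of a
supersingular curve gives the symplectic criteria at $2$ and~$3$ together,
with no computation of normalizers or inertial fields. Third, the irrational
newforms of level~$864$ are excluded by a different argument; see
Remark~\ref{R:S3}.

\subsection*{Rational points on curves} \strut

For $p = 11$ we then remove the curves $27a1$ and~$288a1$, which have complex
multiplication.

\begin{theorem} \label{T:five}
  Every non-trivial primitive solution $(a,b,c)$ of $x^2 + y^3 = z^{11}$
  belongs to~$X_W^+(11)$ for some
  \[ W \in \{54a1,\ 96a1,\ 864a1,\ 864b1,\ 864c1\} \,. \]
  Moreover, $9 \nmid a$ and $4 \nmid b$.
\end{theorem}

In~\cite[\S7.1]{FNS} this is done with two curves of genus~$4$, a covering
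collection, and Elliptic Curve Chabauty on four elliptic curves over a cubic
field. We stay on the elliptic curve~$X_\ns^+(11)$ over~$\Q$ and take the
CM~point as origin. A solution then gives a multiple~$mP$ of the generator with
$15 \mid m$, whose denominator is a square or a cube away from $2$, $3$ and~$11$.
Congruences modulo $9$ and~$11$ show that no such multiple exists. We need no
formula for the $j$-map.

Passing from an index to its divisors is a standard way of studying perfect
powers in divisibility sequences; see \cite{Coh} for the Fibonacci numbers
and \cite{ERS,Rey} for perfect powers in the elliptic case. We have not seen
it applied to twists of~$X(11)$.

\subsection*{Notation} \strut

Elliptic curves are named by their labels in~\cite{Cre}. We write $G_K$ for the
absolute Galois group of~$K$, $I_\ell$ for an inertia group at~$\ell$, and $v_\ell$
for the $\ell$-adic valuation. The quaternion group is~$H_8$, and
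$\Dic_{12} = C_3 \rtimes C_4$. From now on $p \ge 11$, and $(a,b,c)$ is a
non-trivial primitive solution of~\eqref{E:GFE}.

\section{Conductor, irreducibility and level lowering} \label{S:level}

We recall some standard facts from \cite[\S2]{SeT} and \cite[\S\S1.12, 5.6]{Ser}.
Let $\ell \in \{2,3\}$ and let $E$ be an elliptic curve over~$\Q_\ell$.

If $E$ has potentially multiplicative reduction, it is a quadratic twist of a
Tate curve. Its conductor exponent is then $1$ or even. The group~$I_\ell$ acts
on~$E[p]$ through a cyclic group whose order divides~$2p$, and this order is a
multiple of~$p$ exactly when $p \nmid v_\ell(j)$.

Otherwise, let $L$ be the smallest extension of~$\Q_\ell^\unr$ over which $E$ has
good reduction, let $\Ebar/\Fbar_\ell$ be the reduction, and put
$\Phi_\ell = \Gal(L/\Q_\ell^\unr)$. Then $L = \Q_\ell^\unr(E[q])$ for every odd
prime $q \neq \ell$. There is an injective homomorphism
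\[ \gamma_E \colon \Phi_\ell \longrightarrow \Aut(\Ebar) \]
such that, for $\ell \nmid n$, the reduction isomorphism $E[n] \to \Ebar[n]$
carries $\sigma$ to~$\gamma_E(\sigma)$. Reduction preserves the Weil pairing.
We have $\Aut(\Ebar) = \{\pm 1\}$ unless $\Ebar$ is the unique supersingular
curve~$S_\ell$ over~$\Fbar_\ell$, and
\[ \Aut(S_2) \simeq \SL_2(\F_3), \qquad \Aut(S_3) \simeq \Dic_{12} \,. \]
When $\Phi_\ell$ is not abelian, we say that $E$ has \emph{non-abelian inertia}.
In that case $\Phi_2$ contains~$H_8$, respectively $\Phi_3 \simeq \Dic_{12}$.
By Maschke's theorem, $I_\ell$ then acts absolutely irreducibly on~$E[q]$ for
every odd prime $q \neq \ell$.

\begin{lemma} \label{L:odd}
  If the conductor exponent of $E/\Q_\ell$ is odd and greater than~$1$,
  then $E$ has non-abelian inertia.
\end{lemma}

\begin{proof}
  The reduction is potentially good. If $\Phi_\ell$ were abelian, its
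  representation on the Tate module would become $\chi \oplus \chi^{-1}$ after
  extending scalars. The conductor exponent would be twice that of~$\chi$,
  hence even.
\end{proof}

The next lemma sharpens \cite[Lemma~4.6]{PSS}.

\begin{lemma} \label{L:cond}
  For some $d \in \{\pm 1, \pm 2, \pm 3, \pm 6\}$, the curve $E = E^{(d)}_{(a,b,c)}$
  has conductor $2^r 3^s \prod_{q \mid c,\, q \ge 5} q$, where
  \begin{enumerate}[\upshape(1)]
    \item $r = 1$ if $2 \mid c$, $r = 0$ if $4 \mid b$, and $r = 5$ otherwise;
    \item $s = 1$ if $3 \mid c$;
    \item if $3 \nmid c$, then $s \in \{2,3\}$, the reduction at~$3$ is potentially
          good, and $4 \mid \#\Phi_3$. If in addition $9 \mid a$, then $s = 2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The claim at $q \ge 5$ is clear from $c_4$ and~$\Delta$. Twisting by~$-3$ is
  unramified at~$2$, and twisting by $-1$ or~$\pm 2$ is unramified at~$3$, so we
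  may treat $2$ and~$3$ separately. If $\ell \in \{2,3\}$ divides~$c$, then
  $v_\ell(j) < 0$ and a suitable twist is multiplicative at~$\ell$. In the other
  cases we use Tate's algorithm and Ogg's formula \cite[IV.9, IV.11]{Sil2}.

  If $3 \nmid c$, then $v_3(j) \ge 0$ and $v_3(\Delta) = 3$, so $s \in \{2,3\}$.
  The valuation $3 \cdot \#\Phi_3$ of~$\Delta$ in~$L$ is a multiple of~$12$, so
  $4 \mid \#\Phi_3$. If $9 \mid a$, the type is~III and $s = 2$.

  Let $b$ be even, and choose $a' = \pm a \equiv 1 \bmod 4$. One of the twists
  by~$\pm 2$ is $y^2 = x^3 + 12bx + 16a'$, which is isomorphic to
  \[ y^2 + 8y = x^3 + 12bx + 16(a'-1), \qquad v_2(\Delta) = 12 \,. \]
  If $4 \mid b$, this model is not minimal and $r = 0$. Otherwise the type
  is~III$^*$ and $r = 5$.

  Let $a$ be even. By Hensel's lemma, $x^3 + 3bx - 2a$ has a root in~$4\Z_2$.
  Over~$\Q_2$ the curve is therefore $y^2 = x(x^2 + ux + w)$ with $4 \mid u$,
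  $w$ odd and $v_2(\Delta) = 6$. If $w \equiv 3 \bmod 4$, replacing $x$ by $x+1$
  gives $a_4 \equiv 2$ and $a_6 \equiv 0 \bmod 4$, so the type is~III and $r = 5$.
  If $w \equiv 1 \bmod 4$, the twist by~$-2$ is $2$-isogenous to
  $y^2 = x(x^2 + ux + u^2/4 - w)$, to which the previous case applies.
\end{proof}

In the rest of this section, $E$ is the curve of Lemma~\ref{L:cond}.

\begin{proposition} \label{P:irred}
  The $G_\Q$-module $E[p]$ is irreducible.
\end{proposition}

\begin{proof}
  Suppose that $G_\Q$ acts on a line in~$E[p]$ by a character~$\lambda$.
  Then $r \neq 5$ by Lemma~\ref{L:odd}. If $3 \nmid c$, then $I_3$ acts as
  $\lambda \oplus \lambda^{-1}$, so $\Phi_3 \simeq \lambda(I_3)$. By class field
  theory this is a quotient of~$\Z_3^\times$, which contradicts $4 \mid \#\Phi_3$.
  Thus $E$ is semistable. But the mod~$p$ representation of a semistable curve
  over~$\Q$ is surjective for $p \ge 11$ \cite[Theorem~4]{Maz}.
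\end{proof}

At a prime~$q$ of multiplicative reduction, the minimal discriminant has valuation
\begin{equation} \label{E:val}
  -v_q(j) = p\, v_q(c) - v_q(12^3) \,,
\end{equation}
which is divisible by~$p$ exactly when $q \ge 5$. As $E[p]$ is irreducible,
modularity~\cite{BCDT} and level lowering~\cite{Rib} allow us to remove precisely
these primes from the level. So $\rhobar_{E,p} \simeq \rhobar_{f,\fp}$ for a
newform~$f$ of weight~$2$ on $\Gamma_0(2^r 3^s)$ and a prime $\fp \mid p$ of its
coefficient field. We take the following from the tables \cite{Cre,LMFDB}.
\begin{enumerate}[(i)]
  \item There are no newforms of level $3$, $6$, $9$ or~$18$.
  \item Up to twists by $-1$ and~$\pm 3$, the rational newforms of the other
        levels are those of the following curves.
        \[ \begin{array}{|c||c|c|c|c|c|} \hline
             \text{level} & 27 & 54 & 96 & 288 & 864 \\\hline
             \text{curves} & 27a1 & 54a1 & 96a1 & 288a1,\ 96a1,\ 32a1
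                           & 864a1,\ 864b1,\ 864c1 \\\hline
           \end{array}
        \]
  \item There are four irrational newforms, forming the orbits 864.2.a.m
        and~864.2.a.n. They have level~$864$, coefficient field~$\Q(\sqrt{13})$,
        and $a_5^2 = a_7^2 = 13$.
\end{enumerate}

\begin{lemma} \label{L:rational}
  The newform~$f$ is rational.
\end{lemma}

\begin{proof}
  Suppose that $f$ is as in~(iii), and let $q \in \{5,7\}$. Then
  $a_q(f) \equiv t \bmod \fp$ for an integer~$t$, where $|t| \le 2\sqrt{q}$ if $E$ has
  good reduction at~$q$ and $|t| = q+1$ otherwise. So $p \mid t^2 - 13$.
  For $q = 5$ this gives $p \in \{13, 23\}$, and for $q = 7$ it gives
  $p \in \{13, 17\}$. Hence $p = 13$.

  Twisting by $-1$ and~$\pm 3$ permutes the newforms of level~$864$. It follows
  that the four forms in~(iii) realize the four possible pairs $(a_5,a_7)$, one
  each. The character~$\chi$ of $M = \Q(\sqrt{3})$ has $\chi(5) = \chi(7) = -1$,
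  so $f \otimes \chi$ is the Galois conjugate of~$f$. Since $\fp = (\sqrt{13})$,
  we obtain $\rhobar_{E,13} \otimes \chi \simeq \rhobar_{E,13}$. This
  representation is odd and irreducible, hence absolutely irreducible, so it is
  induced from a character $\theta \colon G_M \to \Fbar_{13}^\times$. If $\ff$ is
  the prime-to-$13$ conductor of~$\theta$, then $12\, \mathrm{N}(\ff)$ divides~$864$.
  As $2$ and~$3$ ramify in~$M$, this shows that $\ff \mid 12$.

  The prime~$13$ splits in~$M$, so a decomposition group at~$13$ acts by a sum of
  two characters. This excludes supersingular reduction at~$13$. The reduction
  is thus ordinary or multiplicative, and the two characters of~$I_{13}$ are the
  trivial and the cyclotomic one \cite[\S\S1.11, 1.12]{Ser}. So $\theta$ is
  cyclotomic on inertia at one prime $\fP \mid 13$ of~$M$ and unramified at the
  other. By class field theory,
  \[ \theta(\Frob_{(\alpha)}) = \pm \alpha \bmod \fP \]
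  for every prime element $\alpha \equiv 1 \bmod 12$ that is prime to~$13$.
  Take $\alpha = 13 + 12\sqrt{3}$, of norm~$-263$. Then
  $\lambda = \theta(\Frob_{(\alpha)})$ satisfies $\lambda^2 = 3 = 263$ in~$\F_{13}$.
  Since $\Frob_{263}$ acts on~$E[13]$ semisimply with determinant~$263$, it acts
  as the scalar~$\lambda$.

  If $E$ were multiplicative at~$263$, one eigenvalue would be~$\pm 1$, whereas
  $\lambda^2 \neq 1$. So the reduction is good, and its Frobenius endomorphism is
  an integer plus $13$~times an endomorphism (compare~\cite{DT}). Its trace~$t$
  then satisfies $t^2 \equiv 4 \cdot 263 \bmod 13^2$ and $t^2 \le 4 \cdot 263$. Hence
  \[ t^2 \in \{38,\ 207,\ 376,\ 545,\ 714,\ 883,\ 1052\} \,, \]
  and this set contains no square.
\end{proof}

\begin{remark} \label{R:S3}
  The proof of \cite[Lemma~2.3]{FNS} excludes these forms on the grounds that
  $I_3$ has image isomorphic to the symmetric group on three letters. This cannot
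  hold as stated: the forms have trivial character, so $I_3$ maps into~$\SL_2$,
  which has only one element of order~$2$. Lemma~\ref{L:rational} shows that the
  conclusion is nevertheless correct for $p \ge 11$.
\end{remark}

\begin{proposition} \label{P:seven}
  The solution $(a,b,c)$ belongs to~$X_W^\eps(p)$ for some sign~$\eps$ and one of
  the seven curves~$W$ of Theorem~\ref{T:list}. One can take $W = 27a1$
  if $4 \mid b$, and $W = 288a1$ if $9 \mid a$.
\end{proposition}

\begin{proof}
  The form~$f$ appears in~(ii). If its level is~$288$, then $s = 2$, so the image
  of~$I_3$ has order divisible by~$4$. For twists of $96a1$ and~$32a1$ this order
  divides~$2p$, so only $288a1$ remains at this level. Finally, $4 \mid b$
  gives $r = 0$ and hence level~$27$, while $9 \mid a$ gives $s = 2$ and hence
  level~$288$.
\end{proof}

\section{Symplectic criteria}

An isogeny of degree~$n$ prime to~$p$ induces an isomorphism of sign~$(n/p)$ on
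$p$-torsion. The sign of an isomorphism is unchanged when we scale it, or when we
twist both curves by the same quadratic character. At multiplicative primes we
use the criterion of Kraus and Oesterl\'e.

\begin{theorem}[{\cite[Proposition~2]{KO}}] \label{T:KO}
  Let $E$ and~$E'$ be elliptic curves over~$\Q$ with multiplicative reduction at
  $\ell \neq p$. Let $n$ and~$n'$ be the valuations at~$\ell$ of their minimal
  discriminants, and assume $p \nmid nn'$. Then every isomorphism of
  $G_\Q$-modules $E[p] \to E'[p]$ has sign~$(nn'/p)$.
\end{theorem}

The next statement is known. It contains \cite[Theorems 4.6 and~4.7]{FNS} and
the case of~$\SL_2(\F_3)$ treated in~\cite{Fre}; see also~\cite{FK}. The idea of
comparing the two curves on their common reduction comes from those papers.
We carry out the comparison in the endomorphism ring, which handles all cases
at once.

\begin{theorem} \label{T:crit}
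  Let $\ell \in \{2,3\}$. Let $E$ and~$E'$ be elliptic curves over~$\Q_\ell$ with
  non-abelian inertia and the same field~$L$. There is a power~$\delta$ of~$\ell$
  such that, for every odd prime $q \neq \ell$, the $I_\ell$-modules $E[q]$
  and~$E'[q]$ are isomorphic and every isomorphism between them has
  sign~$(\delta/q)$.
\end{theorem}

\begin{proof}
  Identify both reductions with $S = S_\ell$. Then $\gamma_E$ and~$\gamma_{E'}$ are
  faithful representations of~$\Phi_\ell$ in
  $\End(S) \otimes \Qbar \simeq M_2(\Qbar)$. They have the same character, because
  the trace of an automorphism of~$S$ is determined by its order. The linear
  equations
  \[ \beta\, \gamma_E(\sigma) = \gamma_{E'}(\sigma)\, \beta \qquad (\sigma \in \Phi_\ell) \]
  therefore have a non-zero solution over~$\Qbar$, and hence one in~$\End(S)$.
  Choose such a $\beta \in \End(S)$ of smallest degree~$\delta$.

  Suppose that a prime $q \neq \ell$ divides~$\delta$. By minimality $\beta$ does
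  not kill~$S[q]$, so $\ker\beta \cap S[q]$ is a line stable
  under~$\gamma_E(\Phi_\ell)$. For odd~$q$ this contradicts irreducibility.
  If $q = 2$, then $\ell = 3$ and $\gamma_E(\Phi_3)$ contains an element~$\zeta$ of
  order~$3$. It fixes no point of order~$2$, as $\deg(1 - \zeta) = 3$, and we have
  a contradiction again.

  So $\delta$ is a power of~$\ell$. For odd $q \neq \ell$, the map~$\beta$ induces
  an isomorphism $E[q] \to E'[q]$ of sign~$(\delta/q)$. By Schur's lemma, every
  other isomorphism is a scalar multiple of it.
\end{proof}

\section{Cutting down the list of twists}

\begin{proof}[Proof of Theorem~\ref{T:list}]
  Proposition~\ref{P:seven} gives a twist~$E$ of the Frey curve and an isomorphism
  $E[p] \to W[p]$ of some sign~$\eps$. If $W$ has non-abelian inertia at~$\ell$,
  then so has~$E$, with the same field~$L$. Write $N_W$ for the conductor of~$W$.
  By Lemma~\ref{L:odd} and Theorem~\ref{T:crit},
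  \begin{equation} \label{E:signs}
    \eps \in \{1, (2/p)\} \ \text{ if } v_2(N_W) = 5, \qquad
    \eps \in \{1, (3/p)\} \ \text{ if } v_3(N_W) = 3.
  \end{equation}
  This gives the last two columns of the table.

  The curve $54a1$ has minimal discriminant $-2^3 3^9$ and is multiplicative
  at~$2$. If $W = 54a1$, then $I_2$ acts on~$E[p]$ through a group of order~$p$,
  so $E$ is also multiplicative at~$2$. By \eqref{E:val} and Theorem~\ref{T:KO},
  $\eps = (-6 \cdot 3/p) = (-2/p)$. Likewise, $96a1$ has minimal
  discriminant~$2^6 3^2$, and the prime~$3$ gives $\eps = (-3 \cdot 2/p)$.
  Together with~\eqref{E:signs}, this gives the columns of $54a1$ and~$96a1$.

  Finally, let $W = 27a1$ and $\eps = -1$. Then $(3/p) = -1$ by~\eqref{E:signs}.
  The endomorphism~$\sqrt{-3}$ of~$W$ defines a $3$-isogeny $W^{(-3)} \to W$
  over~$\Q$. The composition $E^{(-3)}[p] \to W^{(-3)}[p] \to W[p]$ has sign~$+$.
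\end{proof}

\section{Ruling out the CM curves for $p = 11$}

The modular curve $X_\ns^+(11)$ is isomorphic over~$\Q$ to the elliptic curve
\[ C \colon y^2 + 11y = x^3 + 11x^2 + 33x \]
of discriminant~$-11^3$; see \cite[Proposition~II.4.3.8.1]{Lig}, and
\cite[\S\S1, 4]{ScT} for this model. This is the curve $121b1$, and $C(\Q)$ is
infinite cyclic with generator $P = (0,0)$~\cite{Cre}.

\subsection{A divisibility sequence} \strut

For $n \neq 0$ write $x(nP) = A_n/B_n^2$ in lowest terms with $B_n > 0$, and let
$B_n^*$ be the largest divisor of~$B_n$ prime to~$66$. For $n = 1, \dots, 5$ we have
\[ x(nP) = 0, \quad -2, \quad -11/4, \quad -6, \quad -44/9 \,. \]
A prime~$q$ divides~$B_n$ exactly when $nP$ reduces to the origin modulo~$q$. Thus
\begin{equation} \label{E:orders}
  2 \mid B_n \iff 3 \mid n, \qquad\qquad 3 \mid B_n \iff 5 \mid n \,.
\end{equation}
The theory of the formal group \cite[IV.2.3, IV.6.4]{Sil1} gives
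\begin{equation} \label{E:formal}
  v_q(B_{kn}) = v_q(B_n) + v_q(k) \qquad
  \text{if $q \mid B_n$ and at least one of $q$, $k$ is odd.}
\end{equation}
For odd $n > 0$, multiplication by~$n$ sends $x$ to $\varphi_n(x)/\psi_n(x)^2$.
Here $\psi_n \in \Z[x]$ is the division polynomial, of degree $(n^2-1)/2$, and
$\varphi_n \in \Z[x]$ is monic of degree~$n^2$. The two polynomials are coprime
modulo every prime of good reduction \cite[Exercise~3.7]{Sil1}.

\begin{lemma} \label{L:mult}
  Let $k$ and~$n$ be odd and positive, and put $\xi = x(kP)$. Then $11 \mid A_k$, and
  \[ A_{nk} = 11^{-(n^2-1)/2} B_k^{2n^2} \varphi_n(\xi), \qquad
     B_{nk} = 11^{-(n^2-1)/4} B_k^{n^2} |\psi_n(\xi)| \,.
  \]
\end{lemma}

\begin{proof}
  The integers $A' = B_k^{2n^2} \varphi_n(\xi)$ and $B' = B_k^{n^2} \psi_n(\xi)$
  satisfy $x(nkP) = A'/B'^2$. No prime $q \neq 11$ divides both. For $q \mid B_k$
  this is because $A' \equiv A_k^{n^2} \bmod q$, and for $q \nmid B_k$ it is because
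  $\varphi_n$ and~$\psi_n$ are coprime modulo~$q$.

  Let $u^4 = 11$. Over $\Q_{11}(u)$, the substitution $(x,y) = (u^2 X, u^3 Y)$
  gives the model $Y^2 + uY = X^3 + u^2 X^2 + 3X$, which has good reduction.
  On it $P$ reduces to the point $(0,0)$ of order~$2$, and so does every odd
  multiple of~$P$. Hence $11$ divides $A_k$ and~$A_{nk}$, and divides neither
  $B_k$ nor~$B_{nk}$. Also, the $n$th division polynomial of the new model takes
  a unit value at~$kP$. This value is $u^{1-n^2} \psi_n(\xi)$, so
  $v_{11}(B') = (n^2-1)/4$. The formulas follow.
\end{proof}

\begin{proposition} \label{P:EDS}
  If $m \neq 0$ and $15 \mid m$, then $B_m^*$ is neither a square nor a cube.
\end{proposition}

\begin{proof}
  Let $k = 5n$ be the largest divisor of~$m$ prime to~$6$. The quotients $m/k$
  and~$m/(3k)$ are integers with no prime factor other than $2$ and~$3$.
  By~\eqref{E:formal}, each prime factor of $B_k^*$ or~$B_{3k}^*$ occurs there to
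  the same power as in~$B_m^*$. So it is enough to show that $B_{3k}^*/B_k^*$ is
  neither a square nor a cube.

  Put $A = A_k$ and $B = B_k$. By \eqref{E:orders} and~\eqref{E:formal},
  \[ v_2(B) = 0, \quad v_3(B) = 1, \quad v_2(B_{3k}) = 1, \quad v_3(B_{3k}) = 2 \,. \]
  Lemma~\ref{L:mult} therefore gives $B_{3k}^*/B_k^* = B_{3k}/(6B) = |T|$, where the
  integer~$T$ is defined by
  \begin{equation} \label{E:T}
    6 \cdot 11^2\, T = B^8 \psi_3(A/B^2)
      = 3A^4 + 44A^3B^2 + 198A^2B^4 + 363AB^6 + 242B^8 \,.
  \end{equation}

  Since $11 \mid A$, the right-hand side is congruent to $242B^8$ modulo~$11^3$. So
  \[ T \equiv 4B^8 \not\equiv 0 \bmod 11 \,, \]
  and $-T$ is not a square.

  Next, $A_5 = -44 \equiv 1 \bmod 9$ and $B_5^2 = 9$. We also have
  $24 \mid n^2 - 1$ and $11^6 \equiv 1 \bmod 9$. Applying Lemma~\ref{L:mult}
  to~$5P$, we find
  \[ A \equiv 11^{-(n^2-1)/2} A_5^{n^2} \equiv 1 \bmod 9 \,. \]
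  As $B^2 \equiv 9 \bmod 27$, the right-hand side of~\eqref{E:T} is congruent to
  $3 + 44 \cdot 9 \equiv 21$ modulo~$27$. Thus $242\,T \equiv 7 \bmod 9$, that is,
  \[ T \equiv 2 \bmod 9 \,. \]
  So $T$ is not a square, and $\pm T$ is not a cube.
\end{proof}

For example, $k = 5$ gives $T = -2059 = -29 \cdot 71$.

\subsection{Points on the non-split Cartan curve} \strut

We use the following description of $X = X_\ns^+(11)$; see
\cite[I.8.2.1, IV.3, VI.6.7]{DR}. The coarse moduli scheme is smooth and proper
over~$\Z[1/11]$. Its non-cuspidal geometric points are the isomorphism classes of
pairs $(E, \calF)$, where $\calF \subset \End(E[11])$ is a subfield with
$121$~elements. The completed strict local ring at such a point is the ring of
invariants of $\Aut(E,\calF)$ in the universal deformation ring of~$E$. The same
holds for the $j$-line with the group~$\Aut(E)$. Consequently,
\begin{equation} \label{E:etale}
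  \text{the map $j$ is \'etale at $(E, \calF)$ if $\Aut(E)$ normalizes~$\calF$.}
\end{equation}

\begin{proposition} \label{P:CM}
  Let $p = 11$ and $W \in \{27a1, 288a1\}$. No quadratic twist~$E$ of the Frey
  curve of a non-trivial primitive solution satisfies $E[11] \simeq W[11]$.
\end{proposition}

\begin{proof}
  Put $e = 3$ if $W = 27a1$ and $e = 4$ if $W = 288a1$. Then $j(W) = 0$,
  respectively $j(W) = 12^3$, and $W$ has an automorphism~$\iota$ of order~$e$
  defined over $K = \Q(\mu_e)$. Since $e \nmid 10$, the algebra
  $\calF_W = \F_{11}[\iota] \subset \End(W[11])$ is a field with $121$~elements.
  It is stable under~$G_\Q$. Suppose that $E[11] \simeq W[11]$, and transport
  $\calF_W$ to a subfield $\calF_E \subset \End(E[11])$. This gives rational points
  \[ R = (W, \calF_W) \qquad\text{and}\qquad Q = (E, \calF_E) \]
  on~$X$. They are distinct by~\eqref{E:Frey}, because $ab \neq 0$.

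  After a translation, we may identify $X$ with~$C$ so that $R$ is the origin.
  The identification extends over~$\Z[1/11]$, by uniqueness of the minimal regular
  model. Then $Q = mP$ with $m \neq 0$. Let $q \neq 11$ be a prime dividing~$B_m$,
  and suppose that $j$ is \'etale at the reduction of~$R$ modulo~$q$. Then
  $j - j(W)$ is a unit multiple of $t = -x/y$ in~$\Z_q[\![t]\!]$, so
  \begin{equation} \label{E:inter}
    v_q(B_m) = v_q(t(Q)) = v_q\bigl(j(E) - j(W)\bigr) \,.
  \end{equation}
  By~\eqref{E:etale}, the \'etaleness holds for $q \ge 5$, where the reduction
  of~$W$ has cyclic automorphism group. It also holds for $q = e = 3$, since the
  subgroup of order~$3$ is normal in~$\Dic_{12}$.

  For a prime $q \mid B_m^*$, the valuation~\eqref{E:inter} is positive.
  By~\eqref{E:Frey} it equals $3v_q(b)$ if $e = 3$ and $2v_q(a)$ if $e = 4$.
  So $B_m^*$ is a cube or a square. To contradict Proposition~\ref{P:EDS}, it
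  remains to prove that $15 \mid m$.

  Let $\ell$ be a prime of bad reduction of~$W$, so that $(e,\ell)$ is one of
  $(3,3)$, $(4,2)$, $(4,3)$. We claim that $Q \equiv R \bmod \ell$.
  The group $I_\ell \cap G_K$ commutes with~$\iota$, so it acts on~$W[11]$ through
  the cyclic group~$\calF_W^\times$. Its image has order divisible by~$e$. In the
  first two cases this holds because the image has index at most~$2$
  in~$\Phi_\ell$, and $\#\Phi_\ell$ is divisible by $12$, respectively~$8$, by
  Lemma~\ref{L:odd}. In the third case $K$ is unramified at~$3$, and
  $4 \mid \#\Phi_3$ because $W \colon y^2 = x^3 + 3x$ has $v_3(\Delta) = 3$.
  Hence some $\sigma \in I_\ell$ acts on~$W[11]$ as an element of order~$e$
  of~$\calF_W^\times$. This element generates~$\calF_W$ over~$\F_{11}$, and
  likewise $\sigma$ generates~$\calF_E$.

  The image of~$I_\ell$ has order prime to~$11$, so by~\eqref{E:val} we have
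  $\ell \nmid c$, and $E$ has potentially good reduction at~$\ell$. The
  automorphisms $\gamma_E(\sigma)$ and~$\gamma_W(\sigma)$ have order~$e$. Thus
  $Q$ and~$R$ reduce to
  \[ \bigl(S_\ell,\, \F_{11}[\gamma_E(\sigma)]\bigr) \qquad\text{and}\qquad
     \bigl(S_\ell,\, \F_{11}[\gamma_W(\sigma)]\bigr) \,.
  \]
  The cyclic subgroups of order~$e$ in~$\Aut(S_\ell)$ are all conjugate: they are
  Sylow subgroups of~$\Dic_{12}$, or the three subgroups of order~$4$
  in~$\SL_2(\F_3)$. So the two pairs are isomorphic, which proves the claim.

  If $e = 4$, we obtain $6 \mid B_m$, and $15 \mid m$ follows from~\eqref{E:orders}.
  If $e = 3$, we obtain $3 \mid B_m$ and so $5 \mid m$. In this case
  \eqref{E:formal} and~\eqref{E:inter} give
  \[ 1 + v_3(m) = v_3(B_m) = v_3(j(E)) = 3 + 3v_3(b) \ge 3 \,, \]
  so again $15 \mid m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:five}]
  Proposition~\ref{P:CM} removes $27a1$ and~$288a1$ from the row of~$11$ in
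  Theorem~\ref{T:list}, and all remaining signs in that row are~$+$.
  By Proposition~\ref{P:seven}, it also excludes $4 \mid b$ and $9 \mid a$.
\end{proof}

\section{What remains for exponents 2, 3, 11}

By Theorem~\ref{T:five}, the conclusion of Theorem~\ref{T:FNS} is equivalent to
the following statement: for each of the five curves~$W$, every rational point
of~$X_W^+(11)$ that comes from a non-trivial primitive solution has $j = -24^3$.
Indeed, this value of~$j$ forces $b^3 = -8c^{11}$ and $a^2 = 9c^{11}$, so that
$(a,b,c) = (\pm 3, -2, 1)$.

We do not prove this statement. It is established under GRH in
\cite[\S7.2]{FNS}, by Selmer group Chabauty on~$X_0(11)$ over five fields of
degree~$12$. The argument of the previous section does not apply to it. That
argument needs the mod~$11$ image to lie in the normalizer of a non-split Cartan
subgroup, so that a solution gives a point on an elliptic curve over~$\Q$ whose
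Mordell--Weil group is known.

\end{document}
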